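\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Bases for cluster algebras from closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cluster algebra with principal coefficients of a closed surface of positive genus. With at least two punctures, we determine exactly where on the coefficient torus the bangles and the bracelets form bases, and we show that the cluster algebra itself has no basis at all. With one puncture, we give bases in all degrees other than two and three, and in all degrees for the torus.
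\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ever since Fomin and Zelevinsky defined cluster algebras \cite{FZ1}, a central problem has been to find bases for them which contain the cluster monomials. For the cluster algebra $\A$ of a marked surface $(S,M)$ \cite{FST,FT}, there are two natural candidates, the set $\B^\circ$ of \emph{bangles} and the set $\B$ of \emph{bracelets}. Both are indexed by compatible collections of arcs and loops, and the construction goes back to Fock and Goncharov \cite{FG}. Musiker, Schiffler and Williams \cite{MSW} proved that $\B^\circ$ and $\B$ are bases of $\A$, with principal coefficients, when the surface is unpunctured and has at least two marked points. In an appendix they proposed an extension to surfaces with punctures.

Much of this program has been carried out. \c{C}anak\c{c}\i, Lee and Schiffler \cite{CLS} treated surfaces with one marked point on the boundary. Mandel and Qin \cite{MQ} identified the bracelets with theta functions, and Geiss, Labardini-Fragoso and Wilson \cite{GLW} identified the bangles with generic functions for surfaces with boundary. Banaian, Kang and Kelley \cite[Theorem 2]{BKK} proved that $\B^\circ$ and $\B$ are bases of $\A$ whenever $S$ has nonempty boundary or is a sphere with at least four punctures.

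This leaves the closed surfaces of positive genus. In the coefficient-free case, the cluster algebra of such a surface is smaller than its upper cluster algebra. This was shown in \cite{BFZ} for the once-punctured torus, by Ladkani \cite{La} for one puncture, and by Moon and Wong \cite{MoW} in general, where loops are shown to lie outside $\A$. The upper cluster algebra is well understood: Matherne and Muller \cite{MM} computed it for the once-punctured torus, and Li \cite{Li} showed that the bracelets are a basis of it when there are at least two punctures. These results do not say how much of the span of $\B^\circ$ lies in $\A$, nor whether $\A$ has some other basis. The present paper addresses these two questions.

Let $S$ be a closed oriented surface of genus $g\ge1$, and let $M$ be a nonempty finite set of punctures. Fix an ideal triangulation $T$ without self-folded triangles. Let $\A$ be the cluster algebra with principal coefficients at $T$, over the ground ring $R=\Z[y_\tau^{\pm1}:\tau\in T]$. For $p\in M$ put
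\[Y_p=\prod_{\tau\in T}y_\tau^{e_p(\tau)},\]
where $e_p(\tau)$ is the number of ends of $\tau$ at $p$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that there are at least two punctures.
\begin{itemize}
\item[(a)] Let $\pp$ be a prime ideal of $R$. Then $\B^\circ$ and $\B$ are bases of the localization $\A_\pp$ if and only if $1-Y_p\notin\pp$ for at least one puncture $p$. In particular, for any single puncture $p$, both are bases of $\A[(1-Y_p)^{-1}]$.
\item[(b)] The algebra $\A$ is not flat over $R$, and $\Q\otimes\A$ is not flat over $\Q\otimes R$. In particular, neither has a basis over its ground ring.
\end{itemize}
\end{theorem}

We are not aware of an earlier example of a cluster algebra without a basis.

If there is only one puncture, then the cluster variables correspond to the plain arcs, and $\A=\bigoplus_{d\ge0}\A_d$, where $\A_d$ is spanned by the products of $d$ cluster variables. Let $\B^\circ_d$ and $\B_d$ be the sets of bangles and bracelets whose collection has exactly $d$ arcs, all of them plain.

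\begin{theorem}\label{thm:one}
Suppose that there is exactly one puncture. Then $\B^\circ_d$ and $\B_d$ are bases of $\A_d$ for all $d\ge4$, and for all $d\ge2$ if $g=1$. Thus the cluster algebra of the once-punctured torus has a basis consisting of the cluster monomials and the elements
\[x_\gamma^{\,d}\,x_\zeta^{\,k}\qquad(d\ge2,\ k\ge1),\]
where $\gamma$ is an arc and $\zeta$ is the essential loop disjoint from it. The same statements hold without coefficients; in particular this gives a basis of the Markov cluster algebra.
\end{theorem}

Combining Theorem \ref{thm:main} with \cite{BKK} and a grading argument, we can decide for every surface whether a basis exists over $\Q\otimes R$.

\begin{corollary}\label{cor:class}
Let $\A$ be the cluster algebra of any marked surface, with principal coefficients at a triangulation without self-folded triangles. Then $\Q\otimes\A$ has a basis over $\Q\otimes R$ if and only if the surface is not a closed surface of positive genus with at least two punctures.
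\end{corollary}

We do not determine $\A_2$ and $\A_3$ for a once-punctured surface of genus $g\ge2$. These are also the only surfaces for which the existence of a basis over $R$ itself remains open. Since $\A_1$ is spanned by the cluster variables, the following statement would be best possible.

\begin{conjecture}
For one puncture and any genus, $\B^\circ_d$ and $\B_d$ are bases of $\A_d$ for all $d\ge2$.
\end{conjecture}

Both theorems rest on one topological fact, Theorem \ref{thm:four}: the product of four plain arcs based at a puncture with \emph{any number} of loops lies in $\A$. The model for it is \cite[Proposition 4.5]{MSW}, where a single loop is extracted from a product of two arcs. We use two arcs to absorb a system of loops whose complement is connected, and two more to absorb all the remaining loops at once.

The paper is organized as follows. In Section \ref{sec:prelim} we recall the two sets and express their elements through local systems. Section \ref{sec:absorb} proves Theorem \ref{thm:four}. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:one} the proofs of Theorem \ref{thm:one} and Corollary \ref{cor:class}.

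\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Bangles and bracelets}

We assume familiarity with tagged arcs \cite[Section 7]{FST}. If $|M|\ge2$, the cluster variables $x_\gamma$ of $\A$ are indexed by the tagged arcs. If $|M|=1$, they are indexed by the plain arcs, and in that case \emph{all arcs and paths in this paper are plain}.

To each closed loop $\zeta$, \cite{MSW} attaches a Laurent polynomial $x_\zeta$, a sum over the good matchings of a band graph. A loop is \emph{essential} if it is simple and bounds neither a disk nor a once-punctured disk. A \emph{$\C^\circ$-compatible collection} is a finite multiset of pairwise compatible tagged arcs and essential loops, no two of which cross. The set $\B^\circ$ consists of the products $\prod_{c\in C}x_c$ over all such collections $C$. The set $\B$ is obtained by replacing the $k$ copies of each essential loop with the loop which runs around it $k$ times. We use the following result.

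\begin{theorem}[\cite{MQ}]\label{thm:MQ}
The elements of $\B$ are theta functions with pairwise distinct $\mathbf g$-vectors. In particular they are linearly independent over $R$.
\end{theorem}

Let $\Sk$ be the $R$-span of $\B^\circ$. It is convenient to adjoin square roots of the coefficients. Choose algebraically independent positive real numbers $x_\tau,y_\tau$ for $\tau\in T$. This embeds the ambient field $\Q(x_\tau,y_\tau)$ in $\R$. Put
\[R'=\Z[y_\tau^{\pm1/2}]\subset\R,\qquad \A'=R'\A,\qquad \Sk'=R'\Sk .\]
The ring $R'$ has a finite $R$-basis which is linearly independent over the ambient field. Hence $\A'=R'\otimes_R\A$ and $\Sk'=R'\otimes_R\Sk$, and an inclusion between $R$-submodules of the ambient field may be checked after extending scalars to $R'$. The letters $u,u'$ always denote units of $R'$, and $a\doteq b$ means $a=ub$.

\subsection{Decorated local systems}

For each puncture $p$, fix a base point near $p$, and let $\mu_p$ be the small counterclockwise loop around $p$ at that point. Let $\lambda_p$ be one of the four elements $\pm Y_p^{\pm1/2}$ of $R'$. The following is a variant of the decorated local systems of \cite{FG}.

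\begin{definition}
Let $K$ be a commutative $R'$-algebra. A \emph{decorated local system} over $K$ is an $SL_2(K)$-local system on $S\setminus M$, with determinant pairing $\la\,,\ra$, together with two vectors $\xi_p^+,\xi_p^-$ in the fiber at each base point, such that
\begin{equation}\label{eq:mono}
\mu_p v=\lambda_pv+\la\xi_p^+,v\ra\,\xi_p^-\quad\text{for all }v,\qquad \la\xi_p^+,\xi_p^-\ra=\lambda_p^{-1}-\lambda_p .
\end{equation}
\end{definition}

Note that $\mu_p\xi_p^\pm=\lambda_p^{\pm1}\xi_p^\pm$. By a \emph{curve} we mean a closed curve in $S\setminus M$, or a path between two base points with a sign at each end. The sign $+$ stands for plain and $-$ for notched. The two signs may differ even if the endpoints coincide. The \emph{value} $[c]$ of a closed curve is the trace of its monodromy. The value of a path is obtained by transporting the vector specified at one end and pairing it with the vector specified at the other.

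Reversing a path, or winding it around an endpoint, multiplies its value by a unit. So a tagged arc has a value up to a unit. The value of a \emph{diagram}, that is, a finite union of curves, is the product of the values of its curves.

\begin{proposition}[\cite{FT,MW}]\label{prop:model}
For a suitable choice of the $\lambda_p$, there is a decorated local system over $\R$ such that $x_\gamma\doteq[\gamma]$ for every tagged arc $\gamma$, and $x_\zeta\doteq[\zeta]$ for every essential loop and every bracelet $\zeta$.
\end{proposition}

\begin{proof}
This is a translation of the cited results. By \cite[Chapters 10 and 15]{FT}, the numbers $x_\tau,y_\tau$ are the coordinates of a point of the laminated Teichm\"uller space. Such a point is a hyperbolic structure in which each puncture $p$ is opened to a geodesic of length $|\log Y_p|$, with a horocycle at each end of the axis of this geodesic. Plain ends spiral towards one end of the axis and notched ends towards the other. Each $x_\gamma$ is the resulting lambda length, divided by a monomial in the $y_\tau^{\pm1/2}$.

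Lift the holonomy to $SL_2(\R)$. Horocycles become vectors up to sign, and lambda lengths become absolute values of determinants. We obtain eigenvectors $\xi_p^\pm$ of $\mu_p$, with eigenvalues $\lambda_p^{\pm1}$, and
\[\mu_pv=\lambda_pv+\kappa\la\xi_p^+,v\ra\xi_p^-\]
for some constant $\kappa$. If $|M|\ge 2$, the lambda length of an arc cutting out a monogon punctured at $p$ is, up to a unit, the product of the lambda lengths of the two tagged arcs inside it \cite[Chapter 10]{FT}. This says that $\kappa\doteq1$. Replacing $\xi_p^-$ by $\kappa\xi_p^-$ gives \eqref{eq:mono}. If $|M|=1$, the same replacement is harmless, as $\xi_p^-$ is not used. The statement for loops is the trace formula of \cite{MW}.
\end{proof}

We fix these $\lambda_p$. Unless another local system is specified, values are taken in the one given by Proposition \ref{prop:model}. The value of a $k$-fold bracelet is a monic polynomial of degree $k$ in the value of the underlying loop. So $\B$ and $\B^\circ$ are related by a triangular change of basis which does not affect the arcs. Thus both are $R$-bases of $\Sk$, and from now on it suffices to consider $\B^\circ$.

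\subsection{Skein relations}

The following relations hold in every decorated local system, with coefficients in $R'$ that do not depend on the local system. They are forms of the skein relations of \cite{MW,RY,BKK}.

\begin{itemize}
\item[(S1)] If three diagrams agree outside a small disk, and join four points on its boundary in the three possible ways, then their values satisfy $[D]=u[D_1]+u'[D_2]$. This is the Pl\"ucker identity
\begin{equation}\label{eq:plucker}
\la a,b\ra\la c,d\ra=\la a,c\ra\la b,d\ra-\la a,d\ra\la b,c\ra .
\end{equation}
\item[(S2)] A contractible loop has value $2$, and $\mu_p$ has value $\lambda_p+\lambda_p^{-1}$. An arc with equal signs which cuts out an unpunctured monogon has value $0$.
\item[(S3)] By \eqref{eq:mono}, a diagram with a plain end and a notched end at $p$ is a linear combination of the two diagrams in which these ends are joined on either side of $p$.
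\item[(S4)] Since $\la v,\mu_qv\ra=\la\xi_q^+,v\ra\la v,\xi_q^-\ra$, an arc with equal signs which cuts out a monogon punctured at $q$ has, up to a unit, the same value as the pair of tagged arcs inside the monogon.
\end{itemize}

\begin{lemma}\label{lem:span}
The module $\Sk'$ is the $R'$-algebra generated by the values of all curves; in particular $\A\subset\Sk$. If $|M|\ge2$, then every decorated local system over $K$ defines an $R'$-algebra homomorphism $\Sk'\to K$ which sends the value of each curve to its value in that local system.
\end{lemma}

\begin{proof}
Given a diagram, apply (S3) until all ends at each puncture have the same sign. Resolve all crossings by (S1), and then apply (S2) and (S4). This writes the value of the diagram as a linear combination of values of $\C^\circ$-compatible collections, proving the first claim.

The same expansion is valid over $K$. The values of the $\C^\circ$-compatible collections form an $R'$-basis of $\Sk'$. The linear map sending them to their values in $K$ therefore sends the value of every diagram to its value in $K$, and so it is multiplicative.
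\end{proof}

\section{Absorbing loops into products of arcs}\label{sec:absorb}

Fix a puncture $p$. Remove a small open disk around $p$, and call the resulting surface $S^\circ$ and its boundary circle $\partial_p$. In this section all arcs are plain and have both ends at $p$. We draw them in $S^\circ$, with distinct endpoints on $\partial_p$.

Let $V$ be the $R'$-span of the values of the simple arcs. By (S2), (S4) and Proposition \ref{prop:model}, we have $V\subset\A'$. Let $W_d$ be the $R'$-span of the values of all diagrams consisting of $d$ arcs and any number of closed curves, with arbitrary crossings. We write $V^d$ for the span of the products of $d$ elements of $V$.

\begin{theorem}\label{thm:four}
We have $W_d=V^d$ for all $d\ge4$. In particular $W_4\subset\A'$.
\end{theorem}

Let $Q$ be a set of disjoint simple loops in $S^\circ$ whose complement is connected. We write $R'[Q]$ for the algebra generated by their values, and $F$ for the surface obtained by cutting $S^\circ$ along $Q$. The \emph{holes} of $F$ are the punctures other than $p$ and the two sides $m^+,m^-$ of each $m\in Q$. A loop around a single hole has its value in $R'[Q]$.

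\subsection{Loops with connected complement}

\begin{lemma}\label{lem:cable}
Let $\alpha,\beta$ be disjoint simple arcs which are disjoint from $Q$. Suppose that there is a simple path $c$ from $\alpha$ to $\beta$, with interior disjoint from $\alpha\cup\beta$, which crosses each loop of $Q$ exactly once. Then $R'[Q]\,[\alpha][\beta]\subset V^2$.
\end{lemma}

\begin{proof}
Let $V_Q\subset V$ be the span of the values of the simple arcs which cross each loop of $Q$ exactly once. For such an arc $\epsilon$ and for $m\in Q$, the two smoothings of $m\cup\epsilon$ are the images of $\epsilon$ under the Dehn twist along $m$ and its inverse. These are arcs of the same kind, so $R'[Q]V_Q\subset V_Q$.

Now push a finger of $\alpha$ along $c$ until it reaches $\beta$, and apply (S1) there. We get $[\alpha][\beta]=u[\epsilon_1][\epsilon_2]+u'[\epsilon_3][\epsilon_4]$, where each $\epsilon_i$ consists of half of $\alpha$, the path $c$, and half of $\beta$. Each $[\epsilon_i]$ lies in $V_Q$, and the lemma follows.
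\end{proof}

To construct such paths, we use that a connected surface stays connected when it is cut along a path joining two different boundary circles. So if $m_1^\pm,\dots,m_k^\pm$ all lie in one component of $F\setminus(\alpha\cup\beta)$, we can successively draw disjoint paths in it from a point of $\alpha$, $\beta$ or another hole to $m_1^+$, from $m_1^-$ to $m_2^+$, and so on, and finally from $m_k^-$ to another such point.

\subsection{Loops in a disk with holes}

The next proposition is the main step. We build a diagram of two simple arcs whose smooth resolution contains a given diagram exactly once, all other terms being simpler. The idea of isolating one extremal state is familiar from adequate link diagrams \cite{LT}.

\begin{proposition}\label{prop:planar}
Let $D\subset F$ be a disk with holes, all of which are holes of $F$. Let $C$ be a diagram in $D$ without crossings, consisting of any number of loops and of two arcs $\alpha,\beta$ whose endpoints lie on $\partial_p$ and on the outer boundary of $D$. Then $[C]\in R'[Q]\,V^2$.
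\end{proposition}

\begin{proof}
We write $\partial D$ for the outer boundary, and $h(\zeta)$ for the number of holes enclosed by a loop $\zeta$. Loops with $h\le1$ have values in $R'[Q]$. Define
\[\kappa(C)=\Big(\sum h(\zeta),\ \ \sum1,\ \ -\sum h(\zeta)^2\Big),\]
where the sums run over the loops of $C$ with $h\ge2$. We use induction on $\kappa(C)$ in the lexicographic order. This is legitimate because only finitely many triples have a given first entry. We may assume that $C$ has at least one loop, and that $h\ge2$ for all its loops.

\smallskip\noindent\emph{Step 1: bridges.}
The arcs cut $D$ into a middle region, a region behind $\alpha$, and a region behind $\beta$. The \emph{top loops} are the outermost loops in the middle region. The \emph{children} of $\alpha$ are the outermost loops behind $\alpha$, and similarly for $\beta$. The \emph{children} of a loop are the outermost loops inside it. We list the top loops, and the children of each component, in order of weakly increasing $h$.

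A \emph{bridge} is a simple path with both ends on $C$ and interior disjoint from $C$. Working from the outside in, draw pairwise disjoint bridges as follows.
\begin{itemize}
\item[(B1)] If the top loops are $c_1,\dots,c_s$, draw a chain of $s+1$ bridges joining consecutive terms of $\alpha,c_1,\dots,c_s,\beta$. Here $s=0$ is allowed.
\item[(B2)] If a component $X$ of $C$ has children $c_1,\dots,c_s$ with $s\ge1$, draw a chain of $s+1$ bridges joining consecutive terms of $X,c_1,\dots,c_s,X$, on the side of $X$ which contains the children.
\item[(B3)] Inside each loop without children, draw one bridge from the loop to itself.
\end{itemize}
Each loop lies in exactly one chain, which meets it from the outside in an \emph{entry} point and an \emph{exit} point. We impose three conditions.

First, along each component of $C$, consecutive bridge ends arrive from opposite sides. Thus on a loop, the two inner bridge ends separate the entry from the exit. On an arc with children, the end of the bridge from (B1) lies between the two ends from (B2).

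Second, the bridge in (B3) has exactly one hole on the side which contains the exit.

Third, if $X$ is an arc with children, the region enclosed between $X$ and its chain (B2) contains no hole. We call this region a \emph{pocket}. It can be made by taking a small half-disk along $X$ and extending disjoint fingers from it to $c_1,\dots,c_s$.

\smallskip\noindent\emph{Step 2: two simple arcs.}
The bridge ends divide $C$ into \emph{segments}. Color a segment red if one turns right to enter it from a bridge, and blue if one turns left. By the first condition, the two ends of a segment give the same color. The bridges together with the red segments form a curve without self-crossings, possibly disconnected, and so do the bridges together with the blue segments. After a small perturbation, the red and the blue curve cross once on each bridge and nowhere else.

We claim that each of the two curves is a single arc. We show by induction, from the inside out, that the part of the red curve on and inside a loop is one path from the entry to the exit. The two red segments of the loop join the entry to one inner bridge end, and the exit to the other. The two inner ends are joined by the bridge (B3), or by the chain (B2) and the induction hypothesis. This completes the induction.

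Similarly, if $\alpha$ has children, one of its red segments joins an endpoint of $\alpha$ to one end of its chain (B2), and the other joins the other end of that chain to the chain (B1). If $\alpha$ has no children, its red segment joins an endpoint directly to the chain (B1). The same holds for $\beta$. So the red curve is a simple arc, and by symmetry so is the blue curve.

At each crossing, one smoothing restores $C$. The other performs band surgery along the bridge, and we say that it \emph{cuts} the bridge. For a set $\Sigma$ of bridges, let $C_\Sigma$ be the result of cutting those in $\Sigma$. By (S1), there are units $u_\Sigma$ such that
\begin{equation}\label{eq:states}
\sum_\Sigma u_\Sigma\,[C_\Sigma]\in V^2 .
\end{equation}

If there are no top loops, let $e_0$ be the bridge from $\alpha$ to $\beta$. The parts of the red and blue arcs on the $\alpha$ side of $e_0$ are disjoint from the parts on the $\beta$ side. Cutting $e_0$ alone, and keeping the other crossings, therefore gives two simple arcs again. So in this case \eqref{eq:states} also holds with the sum restricted to those $\Sigma$ which do not contain $e_0$, and we make this restriction.

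Since $C_\emptyset=C$, it remains to prove that $\kappa(C_\Sigma)<\kappa(C)$ for every nonempty $\Sigma$ in the sum.

\smallskip\noindent\emph{Step 3: depths of holes.}
For a hole $z$, let $\dep(z)$ and $\dep_\Sigma(z)$ be the numbers of loops of $C$ and of $C_\Sigma$ which enclose $z$. The first entry of $\kappa(C)$ is $\sum_z\dep(z)$, and the first entry of $\kappa(C_\Sigma)$ is at most $\sum_z\dep_\Sigma(z)$.

A \emph{face} is a component of the complement of $C$ and the bridges. Its \emph{level} is the number of loops of $C$ enclosing it. Each loop is adjacent to two faces inside it and two faces outside it, and each of the former shares a segment with each of the latter. Every face of level $0$ other than a pocket touches $\partial D$. This gives the following paths, which avoid all bridges.
\begin{itemize}
\item[(P1)] From a face of level $k$ which is not a pocket, there is a path to $\partial D$ which crosses $C$ exactly $k$ times. Indeed, we can step outwards through one loop at a time, and at most one of the two outer faces of a loop is a pocket. From a pocket, there is a path to $\partial D$ which crosses $C$ once, in a segment of the adjacent arc, and then runs through the middle region.
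\item[(P2)] From a face of level $k\ge1$, there is a path to some hole $z$ which crosses $C$ exactly $\dep(z)-k$ times. Indeed, we can step inwards until we are inside a loop without children, and both faces inside such a loop contain a hole.
\end{itemize}
These paths meet $C_\Sigma$ and $C$ in the same points. No hole lies in a pocket, so (P1) shows that $\dep_\Sigma(z)\le\dep(z)$ for all $z$.

Call a bridge \emph{vertical} if it joins a component to one of its children, or an arc to a top loop. We claim that if $\Sigma$ contains a vertical bridge $e$, then $\dep_\Sigma(z)<\dep(z)$ for some $z$.

Let $e$ join $X$ to $c$, where $c$ is the child or the top loop. Cutting $e$ opens a channel from a face $\Phi$ inside $c$, of level $k$ say, to a face $\Phi'$ on the far side of $X$. Take the hole $z$ and the path given by (P2) for $\Phi$. Go from $z$ to $\Phi$, through the channel, and on to $\partial D$ by (P1).
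\begin{itemize}
\item If $X$ is a loop, then $\Phi'$ has level $k-2$. Even if $\Phi'$ is a pocket, our path crosses $C_\Sigma$ at most $(\dep(z)-k)+(k-1)$ times.
\item If $X$ is an arc and $\Phi'$ is not a pocket, then $k=1$ and our path crosses $C_\Sigma$ exactly $\dep(z)-1$ times. This covers the case in which $c$ is a child of $X$.
\item If $X$ is an arc and $\Phi'$ is its pocket, then by the previous case we may assume that neither bridge from $X$ to its children is cut. The two segments of $X$ bordering the pocket are then still joined to the endpoints of $X$, so they lie on arcs of $C_\Sigma$. Our path crosses loops of $C_\Sigma$ at most $\dep(z)-1$ times.
\end{itemize}
This proves the claim. So the first entry of $\kappa$ decreases whenever a vertical bridge is cut.

\smallskip\noindent\emph{Step 4: the other states.}
Now suppose that $\Sigma\neq\emptyset$ consists of bridges (B3) and of bridges between consecutive loops $c_i,c_{i+1}$ of a chain. Cutting a bridge (B3) splits its loop into a \emph{body}, which contains the entry, and a \emph{tip}, which contains the exit and encloses one hole. A loop which is not split is its own body. The loops of $C_\Sigma$ are band sums of consecutive pieces along the chains, and the sum of $h$ over all of them is the same as for $C$.

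If one of these loops encloses a single hole, the first entry of $\kappa$ decreases. Otherwise every tip is joined to the body of the next loop in its chain, so every loop of $C_\Sigma$ contains a body. If one of them contains two bodies, the second entry of $\kappa$ decreases.

In the remaining case, $\Sigma$ only transfers tips from one loop to the next. Consider a chain $c_1,\dots,c_s$ and put $h_i=h(c_i)$. Let $\varepsilon_i=1$ if $c_i$ is split and $\varepsilon_i=0$ otherwise; then $\varepsilon_s=0$, and we set $\varepsilon_0=0$. The new loops enclose $h_i'=h_i-\varepsilon_i+\varepsilon_{i-1}$ holes, and
\[\sum_{i=1}^s (h_i'^2-h_i^2)=2\sum_{i=1}^{s-1}\varepsilon_i(h_{i+1}-h_i)+\sum_{i=1}^s(\varepsilon_{i-1}-\varepsilon_i)^2 .\]
Since $h_1\le\dots\le h_s$, this is nonnegative, and it is positive for a chain in which some loop is split. So the third entry of $\kappa$ decreases.
\end{proof}

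\subsection{Standard arcs}

Suppose that $F$ is planar, so that it is a disk with holes and has outer boundary $\partial_p$. Let $W_d(F)\subset W_d$ be the span of the values of the diagrams in $F$ with $d$ arcs. Choose disjoint simple arcs $\sigma_i$, one for each hole $i$, such that $\sigma_i$ cuts off a disk containing the hole $i$ and no other.

\begin{lemma}\label{lem:ideal}
For any hole $i_0$ and any $d\ge2$, we have
\[W_d(F)=\sum_{i\ne i_0}[\sigma_i]\,W_{d-1}(F).\]
\end{lemma}

\begin{proof}
It suffices to treat $d=2$. For $a\in\pi_1(F)$ put $\omega(a)=\la\xi_p^+,a\xi_p^+\ra$. The module $W_1(F)$ is spanned by the products of one $\omega(a)$ with values of closed curves. We have $\omega(a^{-1})=-\omega(a)$. Applying \eqref{eq:plucker} to the vectors $\xi_p^+,\,ab\xi_p^+,\,a\xi_p^+,\,ac\xi_p^+$ gives
\[\omega(ab)\,\omega(c)=\omega(a)\,\omega(b^{-1}c)+\omega(b)\,\omega(ac).\]
Hence the elements $a$ with $\omega(a)W_1(F)\subset\sum_{i\ne i_0}[\sigma_i]W_1(F)$ form a subgroup. It contains the classes of the $\sigma_i$ with $i\ne i_0$. It also contains $\mu_p$, since $\omega(\mu_p)=0$. These elements generate $\pi_1(F)$.
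\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}

By (S1), the module $W_d$ is spanned by the values of diagrams without crossings. Setting aside $d-4$ of the arcs, we are reduced to showing that $[C]\in V^4$ for a diagram $C$ without crossings which consists of four arcs $\alpha_1,\dots,\alpha_4$ and a set $L$ of loops.

Let $N$ be a regular neighborhood of $\partial_p\cup\alpha_1\cup\dots\cup\alpha_4$. Extend $L$, together with the boundary circles of $N$ other than $\partial_p$, to a family of disjoint simple loops which cuts $S^\circ$ into $N$ and planar pieces. Choose a spanning tree in the dual graph of this decomposition, and let $Q$ consist of the loops which correspond to edges outside the tree. Then $F$ is connected and has the same genus as $N$. Every loop of $L$ either belongs to $Q$ or bounds a disk with holes in $F\setminus N$.

\smallskip\noindent\emph{Case 1: the endpoints of two of the arcs alternate on $\partial_p$.}
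Let these arcs be $\alpha_3$ and $\alpha_4$. A neighborhood of $\partial_p\cup\alpha_3\cup\alpha_4$ is a torus with two boundary circles, one of which is $\partial_p$. So $F\setminus(\alpha_3\cup\alpha_4)$ is connected, and Lemma \ref{lem:cable} gives $R'[Q][\alpha_3][\alpha_4]\subset V^2$.

Next, join $\alpha_1$, $\alpha_2$ and the maximal disks with holes bounded by loops of $L\setminus Q$ by disjoint paths in $F$, in the pattern of a tree. These paths may cross $\alpha_3$ and $\alpha_4$. A regular neighborhood of the union is a disk with holes. By Proposition \ref{prop:planar}, the value of $\alpha_1\cup\alpha_2\cup L$ lies in $R'[Q]V^2$. Hence $[C]\in V^4$.

\smallskip\noindent\emph{Case 2: no two arcs have alternating endpoints.}
Then $N$ and $F$ are planar, and $[C]\in W_4(F)$. For a hole $i$, put $\bar\imath=m^\mp$ if $i=m^\pm$, and $\bar\imath=i$ if $i$ is a puncture. Applying Lemma \ref{lem:ideal} twice, and then Proposition \ref{prop:planar} with $D=F$, we get
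\[W_4(F)=\sum_i\sum_{j\ne\bar\imath}[\sigma_i][\sigma_j]\,W_2(F)\subset\sum_i\sum_{j\ne\bar\imath}R'[Q]\,[\sigma_i][\sigma_j]\,V^2 .\]
It remains to find the path required in Lemma \ref{lem:cable} for the pair $\sigma_i,\sigma_j$. Call the region outside both arcs the main region.

Suppose first that $j\ne i$. If $i$ is a puncture, start from $\sigma_i$ into the main region. If $i$ is a side of $m\in Q$, start from $\sigma_i$ towards the hole $i$ and cross $m$. We emerge at $\bar\imath$, which lies in the main region because $j\ne\bar\imath$. Construct the end of the path at $\sigma_j$ in the same way. In between, cross each remaining loop of $Q$ once, staying in the main region.

If $j=i$, then $i$ is a side of some $m\in Q$, and we draw $\sigma_i,\sigma_j$ as nested parallel arcs. Start from the inner one, cross $m$ into the main region, cross each remaining loop of $Q$ once, and end on the outer one.

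In both cases Lemma \ref{lem:cable} applies, and $[C]\in V^4$. \qed

\section{Proof of the main result}\label{sec:main}

In this section $|M|\ge2$. Since $\A\subset\Sk$ and $\Sk$ has bases $\B^\circ$ and $\B$, Theorem \ref{thm:main}(a) asks for which primes $\A_\pp=\Sk_\pp$. The ring $R'$ is finite and free over $R$, so we may answer this question for the primes of $R'$ instead. Note that $1-Y_p\doteq\lambda_p^{-1}-\lambda_p$. We proceed in three steps.

\subsection{$\B^\circ$ and $\B$ are subsets of $\A_\pp$ if some $1-Y_p$ is invertible}

\begin{proposition}\label{prop:equal}
Let $\pp$ be a prime of $R'$ with $1-Y_p\notin\pp$ for some puncture $p$. Then $\A'_\pp=\Sk'_\pp$.
\end{proposition}

\begin{proof}
For every puncture $q$ and every vector $v$ at its base point, \eqref{eq:plucker} gives
\begin{equation}\label{eq:identity}
(\lambda_q^{-1}-\lambda_q)\,v=\la\xi_q^+,v\ra\,\xi_q^--\la\xi_q^-,v\ra\,\xi_q^+ .
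\end{equation}
Let $\pi$ be the fundamental group of $S\setminus M$ at the base point near $p$. We write the monodromy of $a\in\pi$ as a matrix in the basis $\xi_p^+,\xi_p^-$. By \eqref{eq:identity}, its entries are the four elements $\la\xi_p^\pm,a\xi_p^\pm\ra$, divided by $\pm(\lambda_p^{-1}-\lambda_p)$. So they lie in $\Sk'_\pp$, by Lemma \ref{lem:span}.

\smallskip\noindent\emph{Case 1: $1-Y_q\notin\pp$ for some $q\ne p$.}
Let $\gamma$ be a simple arc from $p$ to $p$, with arbitrary signs. Join $q$ to an interior point of $\gamma$ by a simple path which is otherwise disjoint from $\gamma$. Pull $\gamma$ along this path to $q$, and apply \eqref{eq:identity} there. This expresses $(\lambda_q^{-1}-\lambda_q)[\gamma]$ through products of two simple arcs between $p$ and $q$. Such arcs are tagged arcs whatever their signs are, so $[\gamma]\in\A'_\pp$.

The group $\pi$ is generated by $\mu_p$ and by classes of simple arcs. Hence all monodromy matrices have entries in $\A'_\pp$. So the values of all closed curves lie in $\A'_\pp$, and $\A'_\pp=\Sk'_\pp$.

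\smallskip\noindent\emph{Case 2: $1-Y_q\in\pp$ for all $q\ne p$.}
Let $I$ be the ideal of $\Sk'_\pp$ generated by $W_1$, where $W_d$ is defined using the puncture $p$. The algebra $\Sk'$ is generated by $\A'$ and the values of closed curves, and $W_4$ is stable under multiplication by the latter. By Theorem \ref{thm:four},
\[I^4=\Sk'_\pp W_4=\A'_\pp W_4\subset\A'_\pp .\]
It therefore suffices to show that $I$ is the unit ideal.

Suppose not, and let $k$ be the quotient of $\Sk'_\pp$ by a maximal ideal containing $I$. All the elements $\la\xi_p^+,a\xi_p^+\ra$ vanish in $k$, so the monodromy matrices are triangular over $k$. Their first diagonal entry is a character $\chi:\pi\to k^\times$. It takes the value $\lambda_p$ on $\mu_p$, and the value $\lambda_q^{\pm1}$ on a loop around $q$. The loops around all the punctures sum to zero in homology. Hence the element
\[f=\prod_{(\varepsilon_q)}\Big(1-\lambda_p\prod_{q\ne p}\lambda_q^{\varepsilon_q}\Big)\in R',\]
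where $(\varepsilon_q)$ runs over all choices of signs, vanishes in $k$. But modulo $\pp$ we have $\lambda_q=\pm1$ for $q\neq p$, so each factor of $f$ reduces to $1\pm\lambda_p\ne0$. Thus $f$ is a unit of $R'_\pp$, which is a contradiction.
\end{proof}

\subsection{$\B^\circ$ and $\B$ are not subsets of $\A_\pp$ otherwise}

We use local systems on which all cluster variables vanish. Related degenerations, in which the punctures are filled in, are used in the coefficient-free case in \cite{MoW,Li}.

\begin{proposition}\label{prop:unequal}
Let $\pp$ be a prime of $R'$ which contains $1-Y_p$ for all $p\in M$. Then $\A'_\pp\ne\Sk'_\pp$.
\end{proposition}

\begin{proof}
Let $k$ be an algebraic closure of the residue field of $\pp$. In $k$ we have $\lambda_p=\pm1$ for all $p$. We construct a decorated local system over a $k$-algebra $K$, in which every tagged arc has value $0$ and some closed curve has a value outside $k$. By Lemma \ref{lem:span}, it defines a homomorphism $\Sk'_\pp\to K$ which maps $\A'_\pp$ into $k$, but does not map $\Sk'_\pp$ into $k$.

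The fundamental group has generators $a_i,b_i$ for $1\le i\le g$ and $\mu_p$ for $p\in M$, with the relation
\[\prod_i a_ib_ia_i^{-1}b_i^{-1}\prod_p\mu_p=1.\]
Put $\varepsilon=\prod_p\lambda_p\in k$. If the characteristic is not $2$, let $A,B\in SL_2(k)$ be the matrices
\[A=\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
They satisfy $AB=-BA$.

Suppose first that $\varepsilon=1$ or $g\ge2$. Take $K=k[t^{\pm1}]$, $\xi_p^\pm=0$ and $\mu_p=\lambda_p$ for all $p$, and $a_1=\operatorname{diag}(t,t^{-1})$. If $\varepsilon\ne1$, take $a_2=A$ and $b_2=B$. Let the remaining generators act trivially. Then all arcs have value $0$, and $\tr a_1=t+t^{-1}\notin k$.

Now suppose that $\varepsilon=-1\ne1$ and $g=1$. Take $K=k[s,t]/(s^2,t^2)$ and put $\delta=st$. Fix a puncture $p$ and a nonzero vector $w\in k^2$. Put $\xi_p^+=sw$ and $\xi_p^-=tw$, and put $\xi_q^\pm=0$ for $q\ne p$. Then \eqref{eq:mono} prescribes $\mu_q=\lambda_q$ for $q\ne p$, and $\mu_p=\lambda_p(1+\delta E)$ for a nonzero traceless matrix $E$ over $k$. A tagged arc with both ends at $p$ has equal signs, so its value is a multiple of $s^2$ or $t^2$. Every other tagged arc has an end at some $q\ne p$. Thus all tagged arcs have value $0$.

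We need matrices $a,b$ with $aba^{-1}b^{-1}=-(1-\delta E)$. For $a=A(1+\delta X)$ and $b=B(1+\delta Z)$, with $X,Z$ traceless, one computes
\[aba^{-1}b^{-1}=-\Big(1+\delta\big(\Ad_A(1-\Ad_B)X-\Ad_B(1-\Ad_A)Z\big)\Big).\]
As $X$ varies, the first term in the inner bracket runs through the span of $A$ and $AB$. As $Z$ varies, the second runs through the span of $B$ and $AB$. Together they give all traceless matrices, so a solution exists.

The traces of $a$, $b$ and $ab$ lie in $k\delta$. If all three were zero, then $a^2=b^2=(ab)^2=-1$, and so $aba^{-1}b^{-1}=-1$, contrary to $E\ne0$. Hence one of these traces lies outside $k$.
\end{proof}

Propositions \ref{prop:equal} and \ref{prop:unequal} prove Theorem \ref{thm:main}(a).

\subsection{$\A$ has no basis}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose two punctures $p\ne q$. The exponent vectors of $Y_p$ and $Y_q$ are not proportional. If they were, an arc of $T$ would have an end at $p$ exactly when it has an end at $q$. In a triangle with a corner at $p$, both sides at that corner would then lead to $q$. The third side would have both ends at $q$ and none at $p$, a contradiction.

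It follows that the locus $Y_p=Y_q=1$ has codimension two in the complex torus. Neither $f=1-Y_p$ nor $f'=1-Y_q$ is divisible by a prime number, so $f$ and $f'$ are coprime in the unique factorization domain $R$.

Let $z\in\Sk$. By part (a), there is an $n\ge1$ such that $a=f^nz$ and $a'=f'^nz$ both lie in $\A$. They satisfy $f'^na=f^na'$. Since $f^n$ and $f'^n$ are coprime, the sequence
\[R\xrightarrow{\ (f^n,\,f'^n)\ }R^2\xrightarrow{\ (f'^n,\,-f^n)\ }R\]
is exact. If $\A$ were flat, the sequence would stay exact after tensoring with $\A$. We would get $a\in f^n\A$, that is, $z\in\A$. So $\A=\Sk$, which contradicts part (a) for the prime generated by the elements $y_\tau-1$.

This prime contains no nonzero integer, so the same argument applies to $\Q\otimes\A$.
\end{proof}

\section{Surfaces with one puncture}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
With one puncture, no arc cuts out a punctured monogon. By (S1) and (S2), the module $W_d$ is therefore the $R'$-span of $\B_d^\circ$. Also $V^d=R'\A_d$. Since $\B^\circ$ is linearly independent, the sum of the $\A_d$ is direct. For $d\ge4$, Theorem \ref{thm:four} shows that $\B^\circ_d$ is a basis of $\A_d$, and hence so is $\B_d$.

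Now let $g=1$ and $d\ge2$. An element of $\B_d^\circ$ without loops is a cluster monomial. An essential loop $\zeta$ is disjoint from exactly one arc $\gamma$ and from no other essential loop, so the remaining elements are the $x_\gamma^dx_\zeta^k$ with $k\ge1$. Draw two parallel copies of $\gamma$. Their complement consists of a thin strip and an annulus with core $\zeta$. A path across this annulus satisfies the hypothesis of Lemma \ref{lem:cable} for $Q=\{\zeta\}$. Thus $x_\gamma^2x_\zeta^k\in\A_2$, and $\B_d^\circ$ is a basis of $\A_d$. Since $\A_0=R$ and $\A_1$ is spanned by the cluster variables, we obtain the stated basis of $\A$.

Setting all $y_\tau=1$ maps $\A$ onto the coefficient-free cluster algebra, so the spanning statements hold there too. The coefficient-free plain bangles and bracelets are linearly independent by \cite[Section 12]{FG}; see also \cite{MQ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
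If the surface has boundary or is a sphere, then $\B^\circ$ is a basis by \cite[Theorem 2]{BKK}. If it is closed of positive genus with at least two punctures, there is no basis by Theorem \ref{thm:main}(b). It remains to treat a closed surface with one puncture.

In this case the exchange matrix $B_T$ has corank one \cite[Theorem 14.3]{FST}. Consider the $\mathbf g$-vector grading of $\Q[x_\tau^{\pm1},y_\tau^{\pm1}]$, in which $x_\tau$ has degree $\mathbf e_\tau$ and $y^v$ has degree $-B_Tv$. Cluster variables are homogeneous \cite[Section 6]{FZ4}, so $\Q\otimes\A$ is a graded subalgebra.

The degree zero part $R_0$ of $\Q\otimes R$ is the group algebra of $\ker B_T\cong\Z$, so it is a principal ideal domain. Each graded piece of the Laurent polynomial ring is a free $R_0$-module. Hence so is each graded piece $(\Q\otimes\A)_{\mathbf g}$. Multiplication by the monomials $y^v$ identifies the pieces whose degrees differ by an element of the image of $B_T$. Therefore
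\[\Q\otimes\A\cong\bigoplus_{\mathbf g}\,(\Q\otimes R)\otimes_{R_0}(\Q\otimes\A)_{\mathbf g},\]
where $\mathbf g$ runs through coset representatives for the image of $B_T$. This is a free module.
\end{proof}

\begin{thebibliography}{MSW}

\bibitem[BKK]{BKK} E. Banaian, W. Kang and E. Kelley, \emph{Skein relations for punctured surfaces}, arXiv:2409.04957.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem[CLS]{CLS} \.I. \c{C}anak\c{c}\i, K. Lee and R. Schiffler, \emph{On cluster algebras from unpunctured surfaces with one marked point}, Proc. Amer. Math. Soc. Ser. B 2 (2015).

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006).

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).

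\bibitem[FT]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).

\bibitem[FZ1]{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem[FZ4]{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).

\bibitem[GLW]{GLW} C. Geiss, D. Labardini-Fragoso and J. Wilson, \emph{Bangle functions are the generic basis for cluster algebras from punctured surfaces with boundary}, arXiv:2310.03306.

\bibitem[La]{La} S. Ladkani, \emph{On cluster algebras from once punctured closed surfaces}, arXiv:1310.4454.

\bibitem[Li]{Li} E. Li, \emph{Skein and cluster algebras of punctured surfaces}, arXiv:2503.15037.

\bibitem[LT]{LT} W. B. R. Lickorish and M. Thistlethwaite, \emph{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. 63 (1988).

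\bibitem[MQ]{MQ} T. Mandel and F. Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[MM]{MM} J. Matherne and G. Muller, \emph{Computing upper cluster algebras}, Int. Math. Res. Not. (2015).

\bibitem[MoW]{MoW} H.-B. Moon and H. Wong, \emph{Consequences of the compatibility of skein algebra and cluster algebra on surfaces}, arXiv:2201.08833.

\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. 149 (2013); arXiv:1110.4364.

\bibitem[MW]{MW} G. Musiker and L. Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, Int. Math. Res. Not. (2013); arXiv:1108.3382.

\bibitem[RY]{RY} J. Roger and T. Yang, \emph{The skein algebra of arcs and links and the decorated Teichm\"uller space}, J. Differential Geom. 96 (2014).

\end{thebibliography}
\end{document}
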